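\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fk}{\mathfrak k}
\newcommand{\nrm}{\|\cdot\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}{\mathbb E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Positive definite functions on subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

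\begin{abstract}
The problem of deciding which functions of a norm are positive definite goes
back to Schoenberg. For the truncated powers $(1-\|x\|)_+^\delta$ on $\R^n$,
the threshold is $\delta=(n+1)/2$ for the Euclidean norm and $\delta=2n-1$
for the $\ell_1$ norm. We show that $\ell_1^n$ is extremal among all
$n$-dimensional subspaces of $L_1$: every function that is positive definite
when composed with the $\ell_1^n$ norm remains so when composed with the norm
of any such subspace. In particular, the critical exponent of these norms is
at most $2n-1$. We also prove that it equals $2n-1$ for generic polyhedral
norms in this class. The proof rests on an inequality for the vertices of a
hyperplane arrangement, obtained by integrating a sum of squares over the
associated toric hyperk\"ahler space.
\end{abstract}
\maketitle

\section{Introduction and main result}

Given a norm $\nrm$ on $\R^n$, let $\Phi(\nrm)$ be the cone of continuous
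functions $f:[0,\infty)\to\R$ such that the matrix $(f(\|x_i-x_j\|))_{i,j}$
is positive semidefinite for every finite family of points $x_i\in\R^n$. We
write $\Phi_n(p)$ for the cone attached to the $\ell_p^n$ norm. These cones
have been studied since the work of Schoenberg \cite{Sch}, who described
$\Phi_n(2)$. The cone $\Phi_n(1)$ was determined by Cambanis, Keener, and
Simons \cite{CKS}; see also Richards \cite{Ric} and Gneiting \cite{Gne}. For
most other norms no description is available. We refer to \cite{Kol,Mis} for
the history of the problem.

In the absence of a description, one looks for sufficient conditions in the
spirit of P\'olya's criterion. Such conditions come down to knowing which
truncated powers $(1-r)_+^\delta$ lie in $\Phi(\nrm)$. By results of Askey
\cite{Ask} and Golubov \cite{Gol}, in the Euclidean case this happens if and
only if $\delta\ge(n+1)/2$. Berens and Xu \cite{BX} proved that for
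$\ell_1^n$ the condition is $\delta\ge2n-1$. These thresholds matter in
several areas. They tell when the Riesz means of a Fourier integral are
positive operators, and they provide compactly supported covariance functions
in spatial statistics. The cones $\Phi(\nrm)$ also govern Eaton's problem
\cite{Eat} of finding random vectors whose one-dimensional marginals agree up
to scale.

Some assumption on the norm is needed. For instance, $\Phi_n(p)$ contains
only constants when $n\ge3$ and $p>2$ (see \cite{Kol,Zas93}). The classical
assumption is that $(\R^n,\nrm)$ embeds isometrically in $L_1$. This is
equivalent to $e^{-r}\in\Phi(\nrm)$, and also to a representation
\begin{equation}\label{Elevy}
\|x\|=\int_{S^{n-1}}|\ip{w}{x}|\,d\mu(w)
\end{equation}
with a finite positive measure $\mu$; see \cite{BDK} and
\cite[Chapter 6]{Kol}. We call these \emph{$L_1$-norms}. They are the norms
whose dual ball is a zonoid, and they include the $\ell_p^n$ norms for
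$1\le p\le2$.

It is natural to ask whether $\ell_1^n$ is the worst of these norms. Does the
exponent $2n-1$ work for all of them? More generally, is $\Phi_n(1)$ contained
in $\Phi(\nrm)$ for all of them? In the plane, where every norm is an
$L_1$-norm, the answer is yes by the work of Zastavnyi \cite{Zas93,Zas00}. To
our knowledge, both questions have remained open for $n\ge3$. The difficulty is
that embedding the space in $\ell_1^N$ and restricting only gives the exponent
$2N-1$. Here $N$ cannot be bounded in terms of $n$, and for non-polyhedral
norms there is no finite $N$ at all. In this paper we answer both questions
affirmatively in every dimension.

The paper is organized as follows. We state the main theorem below. In Section
\ref{Sprelim} we reduce it to an inequality for hyperplane arrangements. That
inequality and the main theorem are proved in Section \ref{Smain}. In Section
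\ref{Spoly} we compute the critical exponents of generic polyhedral norms, and
we end with some questions.

\subsection{Main result}

\begin{definition}
The \emph{critical exponent} of a norm $\nrm$ on $\R^n$ is
\[
CE(\nrm):=\inf\{\delta>0:(1-r)_+^\delta\in\Phi(\nrm)\}.
\]
\end{definition}

\begin{theorem}[Main result]\label{Tmain}
Let $n\ge1$ and let $\nrm$ be a norm on $\R^n$. Then
\[
\Phi_n(1)\subset\Phi(\nrm)
\]
if and only if $\nrm$ is an $L_1$-norm. In that case, $(1-\|x\|)_+^\delta$ is
positive definite on $\R^n$ for every $\delta\ge2n-1$. In particular,
$CE(\nrm)\le2n-1$.
\end{theorem}

Thus the functions that are positive definite on \emph{every} $n$-dimensional
subspace of $L_1$ are exactly those found in \cite{CKS}. The bound $2n-1$ is
attained by $\ell_1^n$. Theorem \ref{Tsharp} shows that it is also attained by
$\sum_{j=1}^N|\ip{w_j}{x}|$ for every $N\ge n$ and almost every choice of the
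vectors $w_j$.

\begin{remark}
Our proof uses the hyperk\"ahler quotient construction \cite{HKLR} for tori
\cite{BD}. The structure equations in Lemma \ref{Lstructure} are known in that
theory \cite{GN,Hay}. The expression of a vertex sum as an integral follows the
localization method of Bott \cite{Bott} and Duistermaat--Heckman \cite{DH}. We
prove what we need of these tools, so no knowledge of hyperk\"ahler geometry is
assumed. The new ingredient is Proposition \ref{Psos}, which produces a
nonnegative integrand.
\end{remark}

\section{Preliminary results: mixtures and vertex sums}\label{Sprelim}

For a norm $\nrm$ on $\R^n$, $\xi\in\R^n$, and $\operatorname{Re}t>0$, define
\[
R_t(\xi):=\int_{\R^n}e^{-t\|x\|+i\ip{\xi}{x}}\,dx .
\]
For the $\ell_1^n$ norm and $\xi=(a,\dots,a)$, this equals
$(2t/(t^2+a^2))^n$. The following result says that, in any fixed direction, an
$L_1$-norm behaves like a mixture of these diagonal cases.

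\begin{theorem}\label{Tmixture}
Let $\nrm$ be an $L_1$-norm on $\R^n$ and let $\xi\in\R^n$. There exists a
finite positive measure $\nu$, with compact support in $[0,\infty)$, such that
\begin{equation}\label{Emixture}
R_t(\xi)=\int\Big(\frac{2t}{t^2+a^2}\Big)^n d\nu(a),\qquad t>0.
\end{equation}
\end{theorem}

We derive Theorem \ref{Tmixture} from a statement about arrangements. Let
$N>k\ge1$, and consider on $\R^k$ the functions
\[
\ell_j(P):=\ip{u_j}{P}+b_j\quad(1\le j\le N),\qquad
h(P):=\sum_{j=1}^N|\ell_j(P)|.
\]

\begin{definition}
The family $(\ell_j)$ is \emph{generic} if:
\begin{enumerate}
\item[(G1)] any $k$ of the vectors $u_j$ are linearly independent;
\item[(G2)] no $k+1$ of the functions $\ell_j$ have a common zero;
\item[(G3)] if $|B|<k$, then no signed sum $\sum_{j\notin B}\pm u_j$ lies in
the span of $\{u_i:i\in B\}$.
\end{enumerate}
\end{definition}

Each condition excludes a finite union of proper algebraic subsets, so generic
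families are dense. A \emph{vertex} is a point $P$ at which $k$ of the $\ell_j$
vanish, say those indexed by $B$. Define numbers $s_i$ and $C_P$ by
\begin{equation}\label{Eslopes}
\sum_{j\notin B}\sgn(\ell_j(P))\,u_j=\sum_{i\in B}s_iu_i,\qquad
C_P:=\frac{2^k}{|\det(u_i)_{i\in B}|\,\prod_{i\in B}(1-s_i^2)} .
\end{equation}
By (G3), $s_i\ne\pm1$. The numbers $C_P$ can have either sign.

\begin{theorem}\label{Tvertex}
For every generic family and almost every $\lambda>0$,
\[
M(\lambda):=\sum_{P\,:\,h(P)^2<\lambda}C_P\,h(P)\,
\big(\lambda-h(P)^2\big)^{k-1}\ \ge\ 0,
\]
where the sum runs over vertices.
\end{theorem}

We postpone the proof to Section \ref{Smain}. To pass from Theorem
\ref{Tvertex} to Theorem \ref{Tmixture} we use the following lemma.

\begin{lemma}\label{Lbrion}
For a generic family and $t>0$, we have
$\int_{\R^k}e^{-th}=t^{-k}\sum_PC_Pe^{-th(P)}$.
\end{lemma}

\begin{proof}
We recall Brion's formula \cite{Bri} (see also \cite[Chapter 8]{Bar}). Let
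$Q\subset\R^k$ be a simple polyhedron containing no line. Let $L$ be an affine
function that is nonconstant on each edge of $Q$ and has bounded sublevel sets
in $Q$. Then
\[
\int_Qe^{-L}=\sum_Pe^{-L(P)}\,
\frac{|\det(e_1,\dots,e_k)|}{dL(e_1)\cdots dL(e_k)},
\]
where $P$ runs over the vertices of $Q$ and the $e_i$ point along the edges
leaving $P$. Apply this with $L=th$ to each chamber of the arrangement. Near a
vertex $P$ the functions $\ell_i$, $i\in B$, are coordinates, and
$h=h(P)+\sum_{i\in B}(|\ell_i|+s_i\ell_i)$. The $2^k$ chambers at $P$ therefore
contribute
\[
\frac{e^{-th(P)}}{|\det(u_i)_{i\in B}|}\prod_{i\in B}
\Big(\frac1{t(1+s_i)}+\frac1{t(1-s_i)}\Big)=t^{-k}C_Pe^{-th(P)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmixture}, assuming Theorem \ref{Tvertex}]
If $n=1$ or $\xi=0$, a point mass works. Otherwise let $k=n-1$. After a linear
change of variables, which multiplies $R_t$ by a positive constant, we may
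assume that $\ip{\xi}{x}=x_n$.

Suppose first that $\|x\|=\sum_j|\ip{(u_j,b_j)}{x}|$, where the family
$(\ell_j)$ is generic. Then $\|(sP,s)\|=|s|h(P)$, so Lemma \ref{Lbrion} gives
\[
R_t(\xi)=\int_\R e^{is}|s|^k\int_{\R^k}e^{-t|s|h(P)}\,dP\,ds
=2t^{1-k}\sum_P\frac{C_P\,h(P)}{1+t^2h(P)^2}.
\]
For $c>0$ we have
\[
\int_c^\infty\frac{(\lambda-c)^{k-1}}{(1+t^2\lambda)^{k+1}}\,d\lambda
=\frac1{k\,t^{2k}(1+t^2c)} .
\]
It follows that
\[
R_t(\xi)=2k\int_0^\infty\Big(\frac{t}{t^2+1/\lambda}\Big)^n
\frac{M(\lambda)}{\lambda^{n}}\,d\lambda .
\]
Put $a=\lambda^{-1/2}$. By Theorem \ref{Tvertex} we obtain \eqref{Emixture},
with a finite positive measure supported in $[0,1/\min h]$.

By \eqref{Elevy}, an arbitrary $L_1$-norm is a limit of norms of this kind,
uniformly on $S^{n-1}$. The corresponding measures are supported in a fixed
compact interval. Taking $t=1$ in \eqref{Emixture} shows that their masses are
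bounded. Any weak limit point satisfies \eqref{Emixture} for the limiting norm,
by dominated convergence.
\end{proof}

\section{Proof of the main result}\label{Smain}

Fix a generic family $(\ell_j)$. We begin by constructing a manifold on which
the vertices appear as fixed points of a flow.

Write the points of $\C^{2N}$ as $\zeta=(\zeta_j)$ with $\zeta_j=(z_j,w_j)$,
and let $\ip{\cdot}{\cdot}$ be the real inner product. Let $I$ be
multiplication by $i$, let $J(z,w):=(-\bar w,\bar z)$, and let $K:=IJ$. For
$L\in\{I,J,K\}$ define the forms
\[
\Theta_L:=\ip{L\zeta}{\cdot},\qquad
\omega_L:=\ip{L\,\cdot}{\cdot}=\tfrac12d\Theta_L,\qquad \omega:=\omega_I .
\]
For $A\in\R^N$ put $\hat A\zeta:=(A_jz_j,-A_jw_j)_j$ and
$A^\sharp:=I\hat A\zeta$. The operator $\hat A$ is symmetric, commutes with
$I$, and anticommutes with $J$ and $K$. Hence $I\hat A$ commutes with $I,J,K$.
The vector fields $A^\sharp$ generate an action of an $N$-torus, under which
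all forms below are invariant.

Let $\fk:=\{A\in\R^N:\sum_jA_ju_j=0\}$. For $\epsilon\ge0$ define
\[
\cN_\epsilon:=\{\zeta\ne0:\ \Theta_I(A^\sharp)=2\epsilon\ip{A}{b},\ \
\Theta_J(A^\sharp)=\Theta_K(A^\sharp)=0\ \text{ for all }A\in\fk\}.
\]
Equivalently, $\zeta\ne0$ and there exist $P\in\R^k$ and $P'\in\C^k$ with
\begin{equation}\label{Emoment}
\tfrac12(|z_j|^2-|w_j|^2)=\ip{u_j}{P}+\epsilon b_j,\qquad
z_jw_j=u_j^TP'\qquad(1\le j\le N).
\end{equation}

At a point of $\cN_\epsilon$, at most $k$ of the $\zeta_j$ vanish. This follows
from (G2) if $\epsilon>0$, and from (G1) and $\zeta\ne0$ if $\epsilon=0$. By
(G1), the map $A\mapsto A^\sharp$ is then injective on $\fk$. Denote its image
by $\cV$. The spaces $\cV,I\cV,J\cV,K\cV$ are mutually orthogonal, and the
gradient of $\Theta_L(A^\sharp)$ is $-2LA^\sharp$. Thus the defining equations
are independent, and $\cN_\epsilon$ is a manifold with tangent space
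$\cV\oplus\cH$, where
\[
\cH:=(\cV\oplus I\cV\oplus J\cV\oplus K\cV)^\perp .
\]
The space $\cH$ has dimension $4k$ and is invariant under $I,J,K$.

Call a form on $\cN_\epsilon$ \emph{horizontal} if its contraction with every
vector in $\cV$ vanishes. The forms $\omega_L,\Theta_J,\Theta_K$ are
horizontal. We identify vectors in $\cH$ with horizontal $1$-forms, and we set
$\vol:=\omega^{2k}/(2k)!$. Fix a basis of $\fk$. Let $\mathsf v$ be the wedge
product of the coordinates of the orthogonal projection onto $\cV\cong\fk$. We
orient $\cN_\epsilon$ by $\vol\wedge\mathsf v$. The differentials of the
factors of $\mathsf v$ are horizontal. Therefore
\begin{equation}\label{Estokes}
d(\Lambda\wedge\mathsf v)=d\Lambda\wedge\mathsf v
\quad\text{for every horizontal $(4k-1)$-form }\Lambda .
\end{equation}

On the open subset of $\C^{2N}$ where $A\mapsto A^\sharp$ is injective on
$\fk$, define $c=c(\zeta)\in\fk$ by requiring
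$\ip{c^\sharp}{A^\sharp}=\ip{A}{b}$ for all $A\in\fk$. By (G2), $c\ne0$. Set
\[
\vartheta:=\ip{c^\sharp}{\cdot},\qquad F:=d\vartheta,\qquad
p:=\tfrac12|\zeta|^2,\qquad q:=2|c^\sharp|^2,\qquad \psi:=pq .
\]
Note that $\vartheta$, $\psi$, and $\mathsf v$ are invariant under dilations.
The vector field $R:=I\zeta$ is tangent to each $\cN_\epsilon$, by
\eqref{Emoment}. Its flow preserves $\Theta_I,\vartheta,p,q$.

We now work on $\cN:=\cN_1$. Let $Z$ be the orthogonal projection of the
position vector $\zeta$ onto $\cH$, and let $\beta:=\Theta_I-2\vartheta$.

\begin{lemma}\label{Lstructure}
On $\cN$ the forms $F$ and $\beta$ are horizontal. Moreover
$F=\ip{IH\cdot}{\cdot}$ on $\cH$, where $H$ is a symmetric operator that
commutes with $I$ and anticommutes with $J$ and $K$. We have
\begin{gather*}
\beta=IZ,\qquad \Theta_J=JZ,\qquad \Theta_K=KZ,\qquad dp=Z,\qquad dq=HZ,\\
d\beta=2(\omega-F),\qquad \vartheta(R)=q,\qquad \beta(R)=|Z|^2=2(p-q).
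\end{gather*}
\end{lemma}

\begin{proof}
For $A\in\fk$, the function $\vartheta(A^\sharp)=\ip{A}{b}$ is constant. Hence
$F$ and $\beta$ are horizontal. Expand $c=\sum_lc_lA_l$ in a basis of $\fk$, so
that $\vartheta=\sum_lc_l\ip{A_l^\sharp}{\cdot}$. The forms
$\ip{A_l^\sharp}{\cdot}$ vanish on $\cH$, and therefore
$F=2\ip{I\hat c\,\cdot}{\cdot}$ on $\cH$. So $H$ is the compression of
$2\hat c$ to $\cH$, which has the stated symmetries.

The formulas for $\beta,\Theta_J,\Theta_K,dp$, and $d\beta$ follow from the
definitions. Next, $\vartheta(R)=\Theta_I(c^\sharp)=2\ip{c}{b}=q$. The
horizontal part of $R$ is $IZ$, so $|Z|^2=\beta(R)=2p-2q$. Finally, Cartan's
formula gives $dq=-\iota_RF=-IH(IZ)=HZ$.
\end{proof}

Let $\mathcal Z:=\{Z=0\}\subset\cN$. On $\cN\setminus\mathcal Z$ we have
$0<q<p$, and we define
\[
\theta:=\frac{\beta}{|Z|^2},\qquad \tau:=d\theta,\qquad
\kappa:=d(q\theta-\vartheta),\qquad
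\alpha_\lambda:=\theta\wedge\kappa\wedge(\lambda\tau^2-\kappa^2)^{k-1}
\quad(\lambda\in\R).
\]
These forms are horizontal. The forms $\theta$ and $q\theta-\vartheta$ are
invariant under the flow of $R$, and take the constant values $1$ and $0$ on
$R$. Hence $\iota_R\tau=\iota_R\kappa=0$. It follows that $d\alpha_\lambda$ is
a horizontal $4k$-form annihilated by $IZ\neq0$. Thus
\begin{equation}\label{Eclosed}
d\alpha_\lambda=0 .
\end{equation}

We will see that the residues of $\alpha_\lambda$ along $\mathcal Z$ are the
terms of $M(\lambda)$. Stokes' theorem then expresses $M(\lambda)$ as an
integral over the level set $\psi=\lambda$. The next proposition shows that the
integrand becomes nonnegative once an exact form is added. We write
$\alpha_\psi$ for the form obtained by substituting $\lambda=\psi$ pointwise.

\begin{proposition}\label{Psos}
There is a horizontal $(4k-2)$-form $\gamma$ on $\cN\setminus\mathcal Z$, given
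by \eqref{Egamma} below, such that $d\psi\wedge(\alpha_\psi+d\gamma)$ is a
nonnegative multiple of $\vol$.
\end{proposition}

The proof requires some notation and three algebraic identities. Put
\[
v:=\sqrt{q/p}\in(0,1),\qquad S:=H/v,\qquad g:=(v+S)Z .
\]
Lemma \ref{Lstructure} gives
\begin{equation}\label{Edv}
d\psi=\sqrt\psi\,g,\qquad dv=\frac{(S-v)Z}{2p},\qquad
g\wedge dv=\frac vp\,Z\wedge SZ,\qquad |Z|^2=2p(1-v^2).
\end{equation}
At a given point, $\cH$ splits into $k$ quaternionic lines. On the $j$th line,
$S$ has eigenvalues $\pm\delta_j$. For real parameters $x,y$, let $X:=x^2$ and
$Y:=y^2$, and define
\[
\Omega:=x\omega+iyF/v,\qquad \Omega^{[j]}:=\Omega^j/j!,\qquad
D:=X+YS^2,\qquad W:=\prod_{j=1}^k(X+Y\delta_j^2).
\]
For $x\ne0$ set
\begin{gather*}
U_0:=W\ip{D^{-1}g}{Z},\qquad U_1:=W\ip{D^{-1}g}{SZ},\qquad
a_j:=\ip{D^{-1}S^jZ}{Z},\\
e_J:=\ip{D^{-1}SZ}{JZ},\qquad e_K:=\ip{D^{-1}SZ}{KZ},\qquad
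\Delta:=a_0a_2-a_1^2-e_J^2-e_K^2 .
\end{gather*}
Here $U_0$ and $U_1$ are homogeneous polynomials of degree $k-1$ in $(X,Y)$.
Finally, let
\[
\Psi:=\Theta_J\wedge\omega_J+\Theta_K\wedge\omega_K,\qquad
\Pi:=\beta\wedge\Psi .
\]

\begin{lemma}\label{Lwedge}
The following identities hold, the last two for $k\ge2$:
\begin{align}
g\wedge\beta\wedge\Omega^{[2k-1]}&=(xU_0-iyU_1)\vol,\label{Ew1}\\
g\wedge d\Pi\wedge\Omega^{[2k-3]}
&=8iy\,(v\,\partial_YU_0+\partial_XU_1)\vol,\label{Ew2}\\
Z\wedge SZ\wedge\Pi\wedge\Omega^{[2k-3]}&=-2iy\,W\Delta\,\vol .\label{Ew3}
\end{align}
\end{lemma}

\begin{proof}
Temporarily add $x_2\omega_J+x_3\omega_K$ to $\Omega$, and replace $X$ by
$x^2+x_2^2+x_3^2$ in $D$ and $W$. Then $\Omega=\ip{T\cdot}{\cdot}$ with
$T=xI+x_2J+x_3K+iyIS$. Since $IS$ commutes with $I,J,K$, we find that
$\Omega^{[2k]}=W\vol$ and
\[
G(u,u'):=-\ip{T^{-1}u}{u'}=\ip{D^{-1}(xI+x_2J+x_3K-iyIS)u}{u'} .
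\]
Write $G_{ab}:=G(u_a,u_b)$ for vectors $u_1,\dots,u_4\in\cH$. The standard
formulas for Pfaffian minors read
\begin{align*}
u_1\wedge u_2\wedge\Omega^{[2k-1]}&=W\,G_{12}\vol,\\
u_1\wedge u_2\wedge u_3\wedge u_4\wedge\Omega^{[2k-2]}
&=W\,(G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23})\vol .
\end{align*}
Taking $(u_1,u_2)=(g,IZ)$ and $x_2=x_3=0$ gives \eqref{Ew1}.

Multiplication by $\omega$, $F$, $\omega_J$, $\omega_K$ is effected by applying
$\partial_x$, $-iv\partial_y$, $\partial_{x_2}$, $\partial_{x_3}$,
respectively, to the next higher power of $\Omega$. At $x_2=x_3=0$ this yields
\begin{align*}
g\wedge\Psi\wedge\Omega^{[2k-2]}&=2U_0\vol,\\
g\wedge\beta\wedge(\omega_J^2+\omega_K^2)\wedge\Omega^{[2k-3]}
&=4(x\,\partial_XU_0-iy\,\partial_XU_1)\vol .
\end{align*}
Now $d\Pi=2(\omega-F)\wedge\Psi-2\beta\wedge(\omega_J^2+\omega_K^2)$. So the
left side of \eqref{Ew2} is $\vol$ times
\[
4(\partial_x+iv\partial_y)U_0-8(x\,\partial_XU_0-iy\,\partial_XU_1)
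=8iy\,(v\,\partial_YU_0+\partial_XU_1).
\]

For \eqref{Ew3}, take $(u_1,\dots,u_4)=(Z,SZ,IZ,JZ)$ and $x_3=0$. Then
\begin{align*}
G_{12}&=x_2e_J,& G_{13}&=xa_0-iya_1,& G_{14}&=x_2a_0+iye_K,\\
G_{34}&=iye_J,& G_{24}&=x_2a_1-xe_K,& G_{23}&=xa_1-iya_2+x_2e_K .
\end{align*}
The quantities $W,a_j,e_J,e_K$ are even in $x_2$. Hence the $x_2$-derivative of
$W(G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23})$ at $x_2=0$ equals $-iyW\Delta$.
This is the contribution of $\Theta_J\wedge\omega_J$. Replacing $(J,K)$ by
$(K,-J)$ shows that $\Theta_K\wedge\omega_K$ contributes the same amount.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psos}]
Let $\av$ denote the average over the circle $x^2+y^2=1$. For a homogeneous
polynomial $Q$ of degree $d$, the divergence theorem on the disc gives
\begin{equation}\label{Eparts}
\av[\partial_xQ]=(d+1)\av[xQ],\qquad \av[\partial_yQ]=(d+1)\av[yQ].
\end{equation}

\noindent\textbf{Step 1: The form $\alpha_\psi$.}
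Write $\tilde F:=F/v$. Modulo multiples of $\beta$,
\[
\tau\equiv\frac{\omega-v\tilde F}{p(1-v^2)},\qquad
\kappa\equiv q\tau-F\equiv\frac{v(v\omega-\tilde F)}{1-v^2},\qquad
\psi\tau^2-\kappa^2\equiv\frac{v^2(\omega^2-\tilde F^2)}{1-v^2}.
\]
The average $\av[(xa+ya')^{2k}]$ is a positive multiple of $(a^2+a'^2)^k$.
Differentiating in $a$ and $a'$, we get a constant $c_k>0$ with
\[
(v\omega-\tilde F)\wedge(\omega^2-\tilde F^2)^{k-1}
=c_k\,\av\big[(vx+iy)\,\Omega^{[2k-1]}\big].
\]
Together with \eqref{Edv} and \eqref{Ew1}, this shows that
\begin{equation}\label{Ebase}
d\psi\wedge\alpha_\psi=\chi\,\mathcal B\vol,\qquad\text{where}\quad
\chi:=\frac{c_k\,v^{2k}}{2(1-v^2)^{k+1}},\quad
\mathcal B:=\av[vXU_0+YU_1].
\end{equation}
If $k=1$, then $\mathcal B=|g|^2/2\ge0$, and we take $\gamma=0$. For $k\ge2$ we
define
\begin{equation}\label{Egamma}
\gamma:=\frac{\chi}{4\sqrt\psi}\;\Pi\wedge\Gamma,\qquad
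\Gamma:=\av\big[-ix^2y\,\Omega^{[2k-3]}\big].
\end{equation}
The form $\Gamma$ is real, since only odd powers of $iy$ survive the average.
\medskip

\noindent\textbf{Step 2: The correction term.}
Since $g\wedge d\psi=0$, the factor $\psi^{-1/2}$ in $\gamma$ may be treated as
a constant. Thus $d\psi\wedge d\gamma=\frac14\,g\wedge d(\chi\,\Pi\wedge\Gamma)$.

Consider first the term containing $d\Pi$. We have $X\partial_X=\frac12x
\partial_x$ and $Y\partial_Y=\frac12y\partial_y$. Applying \eqref{Eparts} to
$xYU_1$ and $yXU_0$, which have degree $2k+1$, we obtain
\begin{align*}
2\av[XY\partial_XU_1]&=\av\big[((2k+2)X-1)YU_1\big],\\
2\av[XY\partial_YU_0]&=\av\big[((2k+2)Y-1)XU_0\big].
\end{align*}
Moreover $vU_0+U_1=W\ip{D^{-1}g}{g}$. Hence \eqref{Ew2} gives
\begin{equation}\label{Eterm1}
\tfrac14\chi\,g\wedge d\Pi\wedge\Gamma
=\chi\Big((2k+2)\av\big[XYW\ip{D^{-1}g}{g}\big]-\mathcal B\Big)\vol .
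\end{equation}

The remaining terms come from the dependence of $\chi$ and $\Omega$ on $v$. As
$\omega$ and $F$ are closed, $d\Omega^{[j]}=-(dv/v)\wedge
y\partial_y\Omega^{[j]}$. By \eqref{Ew3}, $yW\Delta$ is a homogeneous
polynomial of degree $2k-3$. So \eqref{Eparts} gives
\[
\av\big[x^2y^2\partial_y(yW\Delta)\big]=\av\big[XYW\Delta\,((2k+2)Y-2)\big].
\]
Using \eqref{Edv} and \eqref{Ew3}, the remaining terms add up to
\[
-\frac{\chi}{2p}\,\av\Big[XYW\Delta\Big(\frac{v\chi'(v)}{\chi}-(2k+2)Y+2\Big)\Big]
\vol .
\]
Now $v\chi'/\chi=2k+(2k+2)v^2/(1-v^2)$, and $X+Y=1$ on the circle. The inner
parenthesis therefore equals $(2k+2)(X+v^2Y)/(1-v^2)$. We add this contribution
to \eqref{Ebase} and \eqref{Eterm1}, and recall that $|Z|^2=2p(1-v^2)$. The
result is
\begin{equation}\label{Etotal}
d\psi\wedge(\alpha_\psi+d\gamma)=\frac{(2k+2)\chi}{|Z|^2}\,
\av\Big[XYW\Big(|Z|^2\ip{D^{-1}g}{g}-(X+v^2Y)\Delta\Big)\Big]\vol .
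\end{equation}

\noindent\textbf{Step 3: A sum of squares.}
We have $|Z|^2=Xa_0+Ya_2$ and $\ip{D^{-1}g}{g}=v^2a_0+2va_1+a_2$. Expanding,
\[
|Z|^2\ip{D^{-1}g}{g}-(X+v^2Y)\Delta
=X(va_0+a_1)^2+Y(va_1+a_2)^2+(X+v^2Y)(e_J^2+e_K^2).
\]
Since $W\ge0$ and $\chi>0$, the right side of \eqref{Etotal} is a nonnegative
multiple of $\vol$.
\end{proof}

It remains to compute the boundary terms in Stokes' theorem. Let $\varphi\ge0$
be a smooth function with compact support in $(0,\infty)$, vanishing near
$h(P)^2$ for every vertex $P$. On $\cN\setminus\mathcal Z$ define
\[
\Lambda:=\int_\psi^\infty\varphi(\lambda)\,\alpha_\lambda\,d\lambda
+\varphi(\psi)\,d\psi\wedge\gamma .
\]
By \eqref{Eclosed},
\begin{equation}\label{EdLambda}
d\Lambda=-\varphi(\psi)\,d\psi\wedge(\alpha_\psi+d\gamma).
\end{equation}

\begin{lemma}\label{Lresidue}
The set $\mathcal Z$ is a disjoint union of tori $T_P$, one for each vertex
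$P$. If $P$ has index set $B$, let $T_P(r)$ be the tube
$\{\sum_{i\in B}|\zeta_i|^2\le r^2\}$ around $T_P$. There is a constant
$c_0>0$, independent of $P$, such that
\[
\lim_{r\to0}\int_{\partial T_P(r)}\Lambda\wedge\mathsf v
=c_0\,C_P\,h(P)\int_{h(P)^2}^\infty\varphi(\lambda)
\big(\lambda-h(P)^2\big)^{k-1}d\lambda .
\]
\end{lemma}

\begin{proof}
We have $Z=0$ if and only if $R=A^\sharp$ for some $A\in\fk$. This means that
$A_j=1$ whenever $z_j\ne0$, and $A_j=-1$ whenever $w_j\ne0$. In that case
$z_jw_j=0$ for all $j$. With $P$ as in \eqref{Emoment}, it follows that
$A_j=\sgn\ell_j(P)$ outside the set $B=\{j:\ell_j(P)=0\}$. Since
$\sum_jA_ju_j=0$, (G3) forces $|B|=k$. So $P$ is a vertex, and $A_i=-s_i$ for
$i\in B$.

Conversely, for a vertex $P$ let $T_P$ be the set of solutions of
\eqref{Emoment} with this $P$ and with $P'=0$. It is a torus of dimension
$N-k$, on which $R=A^\sharp$ for the above $A$. On $T_P$ we have $q=p=h(P)$.

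Near $T_P$, the vector $(\zeta_i)_{i\in B}\in\C^{2k}$ determines the right
sides of \eqref{Emoment}. It therefore determines each $\zeta_j$, $j\notin B$,
up to the $j$th circle action. So a neighborhood of $T_P$ is the product of a
ball in $\C^{2k}$ and a torus. We identify the ball with the slice on which the
larger of $z_j,w_j$ is positive for each $j\notin B$. At the center of the
ball, $\omega$ restricts to the standard form of $\C^{2k}$.

The projection $\fk\to\R^{B^c}$ is an isomorphism. By the duality of
complementary minors, its determinant is proportional, in absolute value, to
$|\det(u_i)_{i\in B}|$. Since $\Lambda$ is horizontal and invariant, we obtain
\[
\int_{\partial T_P(r)}\Lambda\wedge\mathsf v
=\frac{c_1}{|\det(u_i)_{i\in B}|}\int_{S_r}\Lambda ,
\]
where $S_r$ is the sphere of radius $r$ in the slice and $c_1>0$ does not
depend on $P$.

The vector field $R':=R-A^\sharp$ is tangent to the slice. It rotates $z_i$ and
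$w_i$ with the nonzero speeds $1+s_i$ and $1-s_i$. Moreover $\theta(R')=1$ and
$\iota_{R'}d\theta=0$. Hence, by Bott's residue formula,
\[
\int_{S_r}\theta\wedge(d\theta)^{2k-1}
=\frac{(2\pi)^{2k}}{\prod_{i\in B}(1-s_i^2)} .
\]
(By Stokes' theorem, the integral is the same for all $1$-forms with these two
properties. It is evaluated by dividing each term of the standard contact form
by the corresponding speed.)

The horizontal part of $R'$ is $IZ$, and the slice is transversal to $\cV$. So
$|Z|$ is comparable to $r$ on $S_r$. It follows that $\theta=O(r^{-1})$ and
$\tau=O(r^{-2})$. Also $q=h(P)+O(r^2)$, since $dq=HZ$ vanishes on $T_P$.
Consequently $\kappa\equiv q\tau-F=h(P)\tau+O(1)$ modulo $\theta$, and
\[
\alpha_\lambda=h(P)\big(\lambda-h(P)^2\big)^{k-1}\,\theta\wedge\tau^{2k-1}
+O(r^{3-4k}),
\]
uniformly for $\lambda$ in the support of $\varphi$. The error integrates to
$O(r^2)$ over $S_r$. Finally, $\psi=h(P)^2$ on $T_P$, so $\varphi(\psi)=0$ near
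$T_P$. The lemma now follows from \eqref{Eslopes}.
\end{proof}

\begin{lemma}\label{Linfinity}
We have $\int_{\cN\cap\{p=L\}}\Lambda\wedge\mathsf v\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/L$ and $\Sigma_\epsilon:=\cN_\epsilon\cap\{p=1\}$. The defining
equations of $\cN_0$ are independent, and $p$ has no critical point on the cone
$\cN_0$. So for small $\epsilon\ge0$, the $\Sigma_\epsilon$ form a smooth family
of compact manifolds.

Pull the integral back to $\Sigma_\epsilon$ by the dilation
$\zeta\mapsto\sqrt L\,\zeta$. This leaves $\vartheta,F,\psi,\mathsf v$
unchanged, multiplies the forms $\Theta_I,\Theta_J,\Theta_K$ and their
differentials by $L$, and turns $v$ into $\epsilon\sqrt\psi$. The forms
$\theta$, $\kappa$, and $\Omega$ become
\[
\theta_\epsilon=\frac{\Theta_I-2\epsilon\vartheta}{2(1-\epsilon^2\psi)},\qquad
d(\epsilon\psi\theta_\epsilon-\vartheta),\qquad
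L\big(x\omega+iyF/\sqrt\psi\big).
\]
Thus $\Pi\wedge\Gamma$ acquires the factor $L^{2k}$, which is cancelled by the
factor $v^{2k}$ in $\chi$. So the pullback of $\Lambda$ depends smoothly on
$\epsilon$ up to $\epsilon=0$. At $\epsilon=0$, the form $\alpha_\lambda$
becomes $-\frac12\Theta_I\wedge F\wedge(\lambda\omega^2-F^2)^{k-1}$. The form
$\gamma$ becomes $\Theta_I\wedge\Psi$ times a polynomial in $\omega^2$ and $F$
whose coefficients are functions of $\psi$.

The isometry $J$ maps $\Sigma_0$ to itself. It preserves
$\vartheta,\psi,\mathsf v,\Psi$, and changes the sign of $\Theta_I$ and
$\omega$. It preserves $\omega^{2k}\wedge\mathsf v$ and $p$, and hence the
orientation of $\Sigma_0$. On the other hand, it changes the sign of the
limiting integrand. The limiting integral is therefore zero.
\end{proof}

We can now prove the vertex inequality, and with it the main theorem.

\begin{proof}[Proof of Theorem \ref{Tvertex}]
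Apply Stokes' theorem to $\Lambda\wedge\mathsf v$ on the compact set
$\cN\cap\{p\le L\}$ with the interiors of the tubes $T_P(r)$ removed. By
\eqref{Estokes}, \eqref{EdLambda}, and Proposition \ref{Psos},
\[
\int_{\cN\cap\{p=L\}}\Lambda\wedge\mathsf v
-\sum_P\int_{\partial T_P(r)}\Lambda\wedge\mathsf v\ \le\ 0 .
\]
Let $r\to0$ and $L\to\infty$. Lemmas \ref{Lresidue} and \ref{Linfinity} give
$\int\varphi(\lambda)M(\lambda)\,d\lambda\ge0$. Since $\varphi$ was arbitrary,
$M\ge0$ away from the finitely many points $h(P)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The function $e^{-r}$ lies in $\Phi_n(1)$. So the inclusion
$\Phi_n(1)\subset\Phi(\nrm)$ implies that $\nrm$ is an $L_1$-norm.

Conversely, let $\nrm$ be an $L_1$-norm. Fix $\xi$, and let $\nu$ be given by
Theorem \ref{Tmixture}. Let $\sigma$ be the measure on the unit sphere of
$\nrm$ for which $dx=r^{n-1}dr\,d\sigma(y)$ when $x=ry$. Set
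\[
E(r):=r^{n-1}\int e^{ir\ip{\xi}{y}}\,d\sigma(y).
\]
Let $E_a(r)$ be the same function for the $\ell_1^n$ norm and the vector
$(a,\dots,a)$. Equation \eqref{Emixture} says that the continuous functions $E$
and $\int E_a\,d\nu(a)$ have the same Laplace transform. They are therefore
equal.

Now let $f\in\Phi_n(1)$ and $\epsilon>0$, and put
$f_\epsilon(r):=f(r)e^{-\epsilon r}$. The function $f_\epsilon(\|x\|_1)$ is
positive definite and integrable, so its Fourier transform is nonnegative. In
particular $\int_0^\infty f_\epsilon E_a\,dr\ge0$ for all $a$. Hence
\[
\int_{\R^n}f_\epsilon(\|x\|)\,e^{i\ip{\xi}{x}}\,dx
=\int_0^\infty f_\epsilon E\,dr
=\iint f_\epsilon E_a\,dr\,d\nu(a)\ \ge\ 0 .
\]
This holds for every $\xi$, so $f_\epsilon\in\Phi(\nrm)$. Letting
$\epsilon\to0$ gives $f\in\Phi(\nrm)$.

The assertion on truncated powers now follows from \cite{BX}. We also give a
direct argument, which is needed in the next section. For any norm and any
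$\delta>0$, let $\hat f_\delta$ be the Fourier transform of
$(1-\|x\|)_+^\delta$. Then
\begin{equation}\label{Elaplace}
\int_0^\infty e^{-tr}\,r^{\delta+n}\hat f_\delta(r\xi)\,dr
=\Gamma(\delta+1)\,t^{-\delta-1}R_t(\xi),\qquad\operatorname{Re}t>0 .
\end{equation}
By \eqref{Emixture},
\[
t^{-\delta-1}R_t(\xi)
=t^{-(\delta-2n+1)}\int\Big(\frac2{t(t^2+a^2)}\Big)^nd\nu(a).
\]
The function $1/(t(t^2+a^2))$ is the Laplace transform of $(1-\cos ar)/a^2\ge0$
(read as $r^2/2$ when $a=0$). So for $\delta\ge2n-1$, the right side is the
Laplace transform of a positive measure. By uniqueness, $\hat f_\delta\ge0$.
\end{proof}

\section{Critical exponents of polyhedral norms}\label{Spoly}

We now show that the bound in Theorem \ref{Tmain} is attained by almost every
polyhedral $L_1$-norm, regardless of the number of facets of its unit ball.

\begin{theorem}\label{Tsharp}
Let $\|x\|=\sum_{j=1}^N|\ip{w_j}{x}|$ be a norm on $\R^n$. Suppose that some
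vertex $\xi$ of the zonotope $\sum_j[-w_j,w_j]$ does not lie in the span of any
$n-1$ of the vectors $w_j$. Then for $\delta>0$, the function
$(1-\|x\|)_+^\delta$ is positive definite if and only if $\delta\ge2n-1$.
\end{theorem}

The hypothesis holds for $\ell_1^n$. For each $N\ge n$, it also holds for all
$(w_j)$ outside a proper algebraic subset.

\begin{proof}
Sufficiency is part of Theorem \ref{Tmain}. For necessity, we compare the
behavior of $R_t(\xi)$ near $t=i$ and near $t=0$.

The zonotope is the dual unit ball. So the set where $\ip{\xi}{y}=1$ is a facet
of the unit sphere, and has positive $\sigma$-measure. We have
\[
R_t(\xi)=(n-1)!\int(t-i\ip{\xi}{y})^{-n}\,d\sigma(y).
\]
By dominated convergence, $\epsilon^nR_{\epsilon+i}(\xi)$ has a positive limit
as $\epsilon\downarrow0$.

We claim that $R_\epsilon(\xi)=O(\epsilon^n)$. Divide the chambers of the
arrangement $\{w_j^\perp\}$ into simplicial cones, without adding new rays.
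Each cone contributes to $R_t(\eta)$ a constant multiple of
$\prod_{l=1}^n(t\|y_l\|-i\ip{\eta}{y_l})^{-1}$, where the $y_l$ span its rays.
Each $y_l^\perp$ is spanned by $n-1$ of the $w_j$, so $\ip{\xi}{y_l}\ne0$. Thus
$R_t(\eta)$ extends analytically to a neighborhood of $(t,\eta)=(0,\xi)$.

For $j<n$, the function $\|x\|^j$ is a sum of terms, each depending only on $j$
of the linear forms $\ip{w_l}{x}$. Its distributional Fourier transform is
therefore supported in a finite union of subspaces that avoid $\xi$. Let $\phi$
be a test function supported close to $\xi$. Expanding the exponential gives
\[
\int R_t(\eta)\phi(\eta)\,d\eta=\int e^{-t\|x\|}\hat\phi(x)\,dx=O(t^n).
\]
So the first $n$ Taylor coefficients of $R_t(\eta)$ in $t$ vanish near $\xi$,
which proves the claim.

Now suppose that $\hat f_\delta\ge0$. By \eqref{Elaplace},
$t^{-\delta-1}R_t(\xi)$ is the Laplace transform of a nonnegative function. Its
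modulus at $\epsilon+i$ is therefore at most its value at $\epsilon$. This
gives $\epsilon^{-n}=O(\epsilon^{n-\delta-1})$, so $\delta\ge2n-1$.
\end{proof}

We record two further consequences of Theorem \ref{Tmain}. The first is a
P\'olya criterion, whose order cannot be lowered by Theorem \ref{Tsharp}. The
second concerns Eaton's problem.

\begin{corollary}
Let $\nrm$ be an $L_1$-norm on $\R^n$.
\begin{enumerate}
\item Let $f:[0,\infty)\to\R$ be continuous with $f(r)\to0$ as $r\to\infty$.
Suppose that $(-1)^jf^{(j)}$ is nonnegative, nonincreasing, and convex on
$(0,\infty)$ for $0\le j\le2n-2$. Then $f(\|x\|)$ is positive definite.
\item Let $V$ be a random vector in $\R^n$ such that $\ip{x}{V}$ has the law of
$\|x\|_1V_1$ for all $x$. Then there is a random vector $V'$ in $\R^n$ such
that $\ip{x}{V'}$ has the law of $\|x\|V_1$ for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
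By Williamson's theorem \cite{Wil}, a function as in (1) is a positive mixture
of the functions $(1-sr)_+^{2n-1}$ with $s>0$. For (2), the characteristic
function $f$ of $V_1$ is even and lies in $\Phi_n(1)\subset\Phi(\nrm)$. By
Bochner's theorem, $f(\|x\|)$ is the characteristic function of a random vector
$V'$, which has the required marginals.
\end{proof}

\subsection*{Concluding remarks and questions}

We have determined the smallest cone $\Phi(\nrm)$ and the largest critical
exponent among $n$-dimensional subspaces of $L_1$. Several questions remain.
\begin{enumerate}
\item Theorem \ref{Tvertex} is an elementary statement about hyperplane
arrangements. Does it have a combinatorial proof?
\item What is the critical exponent of a polyhedral $L_1$-norm that does not
satisfy the hypothesis of Theorem \ref{Tsharp}? Can it be read off from the
linear dependencies among the generators and vertices of the zonotope?
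\item For $0<p<1$ or $1<p<2$, what is the smallest $\delta$ such that
$(1-\|x\|^p)_+^\delta$ is positive definite on every $n$-dimensional subspace
of $L_p$? Is $\ell_p^n$ extremal?
\end{enumerate}

\end{document}
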